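# Height probabilities in the Abelian sandpile model: general domains, mixed boundaries and bulk dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the one-site probabilities of all four heights of the square-lattice sandpile, up to an error $o(\delta^2)$ in the lattice spacing, in a planar domain of any finite connectivity. The boundary may carry any finite pattern of open and closed arcs, and the bulk may dissipate at a rate $t=m^2\delta^2$. The answer is expressed through the continuum Green function. At $m=0$ it proves the logarithmic transformation law and the mixed-boundary and strip profiles predicted by Jeng, Piroux and Ruelle. For $m>0$ it gives the near-critical behaviour of the heights 2, 3 and 4. They have a $t\log^2 t$ singularity, and the coefficient of the logarithm in their profile is no longer the height 1 profile.

## I. Introduction

The two-dimensional Abelian sandpile [1, 2] is one of the few lattice models in which the predictions of a logarithmic conformal field theory can be tested by exact calculation. Its four heights are not equally accessible. The height 1 is a local event for the associated spanning tree, and its probability is a small determinant [3]. The other heights depend on how the branches of the tree connect at long range [4].

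Extending [5, 6], Jeng, Piroux and Ruelle [7] computed all four probabilities at distance $y$ from a straight boundary, either entirely open or entirely closed. They found corrections of order $y^{-2}\log y$ for the heights 2, 3 and 4, and identified these heights with a logarithmic partner of the height 1 field. From this identification they predicted the profiles for a partly closed boundary and for a strip, and a linear relation between the probabilities in any geometry.

Their conjectured values on the plane were proved in [8, 9]. Poncelet and Ruelle [10] carried the homogeneous half-plane expansion to the next order, and treated other lattices and correlations with heights 1; see the review [11]. In general domains the available results concern the height 1 with an open boundary [12–15]. Elvidge and Járai [15] list the higher heights and partly closed boundaries as open questions. With bulk dissipation, the height 1 and related local clusters were analysed by Mahieu and Ruelle [16], and convergence to the critical measure was proved in [17]. We know of no near-critical expansion for the higher heights.

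Here we solve the one-site problem for all heights, in general planar domains, with mixed boundaries, both at and near criticality. We start from the determinantal counting of Priezzhev [4] and the zippers of Kenyon and Wilson [9]. Their reduction of the heights to determinants uses the fact that the lattice remains planar when the sink is attached. This fails with bulk dissipation or with two open boundary components. We therefore run one zipper to each dissipative site. A single extra class of forests then remains, which we estimate separately.

Section II sets up the model and the continuum quantities. Section III derives exact formulas on a finite lattice, and Section IV contains their asymptotic analysis. The main theorem is in Section V and can be read directly after Section II. Sections VI and VII give its critical and near-critical consequences.

## II. The model and its continuum data

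### A. Heights and forests

Let $\mathcal L$ be a finite connected subgraph of the square lattice, with positive graph Laplacian $\Delta_0$. Given dissipation rates $t_p\ge0$, not all zero, the toppling matrix is $\Delta=\Delta_0+\operatorname{diag}(t_p)$. We write $G=\Delta^{-1}$.

For integer rates this is the usual sandpile. For real rates it is the avalanche model [18, 17], whose heights are real and uniformly distributed on the recurrent set. "Height $i$" then means a value in $[i-1,i)$.

Join each site $p$ to a sink by a bond of weight $t_p$. The *weight* of a spanning forest is the product of the weights of its sink bonds, divided by $\det\Delta$. A tree of the forest is *floating* if it does not contain the sink. Regard $G$ as a bilinear form and put $\xi(T)=\sum_{p\in T}\xi(p)$. The all-minors matrix-tree theorem [19] states that

$$
\det[G(\xi_i,\xi'_j)]_{i,j\le k}=\sum \text{weight}\cdot\det[\xi_i(T_l)]\,\det[\xi'_j(T_l)],\tag{2.1}
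$$

where the sum is over forests with $k$ floating trees $T_1,\dots,T_k$.

Fix a bulk site $0$. Let $q_k$ be the total weight of the forests with a single floating tree, which contains $0$ and exactly $k$ of its neighbours. Then [4]

$$
P_i(0)=q_0+\dots+q_{i-1},\qquad i=1,\dots,4.\tag{2.2}
$$

To see this, burn from the sink while keeping $0$ unburnt, and then burn from $0$. The burning bijection [3] sends the heights off $0$ to such a forest, and the full configuration is recurrent exactly when the height at $0$ exceeds $k$. Rational rates reduce to integer ones by subdividing the grains, and real rates follow by continuity.

### B. Domains

Let $D$ be a bounded Lipschitz domain with piecewise smooth boundary, not necessarily simply connected. Let $\Gamma\subset\partial D$ be a finite union of arcs, the open boundary. Let $m\ge0$, with $m>0$ if $\Gamma$ is empty.

We take for $\mathcal L$ any connected subgraph of $\delta\mathbb Z^2\cap D$ with the following properties, for a fixed constant $C$.

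- It contains all sites and bonds farther than $C\delta$ from $\partial D$, and each of its sites is a bounded number of steps from these.
- Every site dissipates at the rate $t=m^2\delta^2$.
- The open sites have an additional rate between 1 and 4, and form a set within Hausdorff distance $C\delta$ of $\Gamma$.

We also allow the plane, a half-plane and a strip, with $\Gamma$ unbounded if $m=0$. These are cut off by an open boundary at any distance $\ge1/\delta$.

### C. Continuum quantities

Let $\mathcal G$ be $2\pi$ times the Green function of $-\nabla^2+m^2$, with Dirichlet conditions on $\Gamma$ and Neumann conditions elsewhere. With $I_0$ the modified Bessel function, write

$$
\mathcal G(z,w)=-I_0(m|z-w|)\log|z-w|+\mathcal H(z,w).
$$

The function $\mathcal H$ is smooth. We set

$$
H_0=\mathcal H(z,z),\qquad H_1=\nabla_z\!\cdot\!\nabla_w\mathcal H\big|_{w=z},\qquad \Lambda=H_1+\tfrac{m^2}2(H_0-1).\tag{2.3}
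$$

For fixed $z=x+iy$, consider the vector $\boldsymbol\Phi=(\mathcal G,\partial_x\mathcal G,\partial_y\mathcal G)$ as a function of $w=w_1+iw_2$. Define $\boldsymbol\omega=(\omega_0,\omega_1,\omega_2)$ by

$$
d\boldsymbol\omega=\boldsymbol\Phi\times(\partial_1\boldsymbol\Phi\,dw_2-\partial_2\boldsymbol\Phi\,dw_1).\tag{2.4}
$$

This form is closed and vanishes along $\partial D$, so $\boldsymbol\omega$ is single-valued on $D\setminus\{z\}$. With $\partial_n$ the outward derivative, put

$$
I(\epsilon)=\frac14\sum_{k=0}^3\omega_0(z+i^k\epsilon)-\frac{m^2}{2\pi}\int_{|w-z|>\epsilon}\boldsymbol\Phi\cdot\boldsymbol\omega\,d^2w+\frac1{2\pi}\int_\Gamma\partial_n\boldsymbol\Phi\cdot\boldsymbol\omega\,|dw|,
$$

$$
\Psi(z)=\lim_{\epsilon\to0}\Big[I(\epsilon)-\frac1{2\epsilon^2}+\frac{m^2}4\log^2\epsilon+\Lambda\log\epsilon\Big].\tag{2.5}
$$

Section IV shows that the limit exists. It does not depend on the additive constant in $\boldsymbol\omega$, because $m^2\int_D\boldsymbol\Phi-\int_\Gamma\partial_n\boldsymbol\Phi=(2\pi,0,0)$.

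Finally, with $\gamma$ Euler's constant, we abbreviate

$$
\ell=\log(1/\delta),\qquad \hat H_0=H_0+\ell,\qquad \hat H_1=H_1-m^2\ell,\qquad \gamma_0=\gamma+\tfrac32\log2 .
$$

## III. Heights two and three on a finite lattice

In this section $\mathcal L$ contains the four squares around $0$. We assume $t_0=0$, and the other rates are arbitrary.

### A. Potentials and stream functions

The neighbours of $0$ will be called *nodes*. They are labelled $a=1,2,3,4$ (mod 4), counterclockwise from the east. The four bonds at $0$ form the *star*, and $f_a$ is the square containing $0,a,a+1$.

Let $\mathbf 1_a$ be the indicator of the node $a$, let $\mathbf 1=\sum_a\mathbf 1_a$, and let

$$
e_1=\tfrac1{\sqrt2}(1,0,-1,0),\qquad e_2=\tfrac1{\sqrt2}(0,1,0,-1),\qquad e_3=\tfrac12(1,-1,1,-1).
$$

Write $G_\xi=G(\xi,\cdot)$, $U_0=G(0,\cdot)$ and $U_j=G_{e_j}$. The local data are

$$
M_{ij}=\delta_{ij}-G(e_i,e_j),\qquad Y_j=U_j(0),\qquad i,j=1,2,3.
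$$

We denote by $N$ the adjugate of $M$, and set

$$
\bar M=\tfrac12(M_{11}+M_{22}),\qquad \Upsilon=Y_1M_{13}-Y_2M_{23}-Y_3(M_{11}-M_{22}).
$$

Let $\mathcal L'$ be $\mathcal L$ without $0$ and the star, with toppling matrix $\Delta'$ and Green function $g$. Eliminating the site $0$ from $\Delta$ adds to $\Delta'$ the projector on the span of the $e_j$. Hence, on $\mathcal L'$,

$$
U_j=g_{Me_j},\qquad U_0=g_{\mathbf 1/4-Y},\qquad g(e_i,e_j)=(M^{-1})_{ij}-\delta_{ij},\qquad A\equiv\frac{\det\Delta'}{\det\Delta}=\frac{\det M}4 .\tag{3.1}
$$

A *potential* is a function $g_\xi$ with $\xi$ supported on the nodes. Its *charge* is $\sum_pt_pg_\xi(p)=\sum_a\xi_a$.

If $\mathbf F$ is a triple of potentials, the flow $\mathbf F(p)\times\mathbf F(q)$ on the bonds $p\to q$ of $\mathcal L'$ has no divergence off the nodes. It is therefore divergence-free once the star is contracted to a point. So there is a function $\boldsymbol\Omega=(\Omega_0,\Omega_1,\Omega_2)$ on the faces of $\mathcal L$ such that, across each of these bonds,

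$$
\boldsymbol\Omega(\text{left face})-\boldsymbol\Omega(\text{right face})=\mathbf F(p)\times\mathbf F(q).\tag{3.2}
$$

Let $\boldsymbol\Omega(p)$ be its mean over the faces at $p$. For $p\ne0$, the product $\mathbf F(p)\cdot\boldsymbol\Omega(f)$ is the same for all these faces. We define alternating trilinear forms

$$
\Theta_a(\mathbf F)=\sum_{p\neq0}t_p\,\mathbf F(p)\cdot[\boldsymbol\Omega(f_a)-\boldsymbol\Omega(p)],\qquad \Theta=\tfrac14\sum_a\Theta_a,
$$

and four numbers

$$
W_0=\Theta(U_1,U_2,U_3),\quad W_1=\Theta(U_0,U_2,U_3),\quad W_2=\Theta(U_0,U_3,U_1),\quad W_3=\Theta(U_0,U_1,U_2).
$$

If $\mathbf F=(F_0,g_\xi,g_{\xi'})$ has charges $(1,0,0)$, summing (3.2) around the node $a$ gives

$$
d_a\equiv\Theta_a-\Theta_{a-1}=\xi_a\,g_{\xi'}(a)-\xi'_a\,g_\xi(a).\tag{3.3}
$$

### B. Counting with one zipper per dissipative site

We use triples of points $(a,b,c)$ of two kinds. The first kind is $0$ followed by two consecutive nodes, with $\mathbf F=(G_a,G_b,G_c)$ and forests of $\mathcal L$. The second is three nodes in counterclockwise order, with $\mathbf F=(g_a,g_b,g_c)$ and forests of $\mathcal L'$.

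Consider the forests with one floating tree, containing exactly two of the three points. The tree path between these two, closed through the star, is a loop. For every face $f$ and site $p\ne0$,

$$
t_p\,\mathbf F(p)\cdot[\boldsymbol\Omega(f)-\boldsymbol\Omega(p)]=
\left\{\begin{array}{l}\text{weight of the forests in which the third point reaches}\\ \text{the sink through }p\text{, and the loop separates }p\text{ from }f.\end{array}\right.\tag{3.4}
$$

To prove this, draw a dual path from $f$ to a face at $p$ that does not cross the star. The left side is $t_p\sum\det[\mathbf F(p),\mathbf F(q),\mathbf F(r)]$, summed over the crossed bonds $q\to r$, oriented so that they are crossed from left to right. By (2.1), each determinant counts the forests whose three floating trees pair $\{a,b,c\}$ with $\{p,q,r\}$, with the sign of the pairing.

Add the bond $qr$ and the sink bond at $p$. Up to a cyclic permutation of $(a,b,c)$, this gives a forest in which $a$ leaves through $p$ while $b$ and $c$ float together. That forest is counted with the algebraic number of crossings of the dual path with the tree path from $b$ to $c$. The site $p$ always lies to the right of the oriented loop. The crossing number is thus 1 if $f$ lies to the left, and 0 otherwise, which proves (3.4).

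### C. Decomposition by connections of the nodes

We classify forests of $\mathcal L'$ by the nodes in their floating trees, and normalize the weights by $\det\Delta$. The forests with no floating tree have total weight $A$. The other weights we need are:

- $B_k$: one floating tree, containing $k$ consecutive nodes;
- $X$: one floating tree, containing just two opposite nodes;
- $C_{\rm adj}$, $C_{\rm opp}$: two floating trees with one node each, adjacent or opposite;
- $C_{21}$: two floating trees, containing two adjacent nodes and one node.

The class $X$ is empty in the settings of [4, 7, 9], since it requires dissipation on both sides of a loop. Attaching the floating trees to $0$ gives

$$
q_0=A,\qquad q_1=B_1,\qquad q_2=q_{\rm adj}+q_{\rm opp},\qquad q_{\rm adj}=2B_2+C_{\rm adj},\qquad q_{\rm opp}=2X+C_{\rm opp}.
$$

**Local relations.** Formula (2.1) applied to $g(e_j,e_j)$, together with (3.1), gives

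$$
B_1+B_3+4X=N_{33}-\det M,\qquad B_2-2X=\tfrac14(N_{11}+N_{22}-2N_{33}).\tag{3.5}
$$

Writing $2\times2$ minors with wedge products, we obtain in the same way

$$
C_{\rm adj}+C_{21}=4A\,g(e_1\wedge e_2,e_1\wedge e_2)=M_{33}-N_{11}-N_{22}+\det M,
$$

$$
\begin{aligned}
2C_{\rm opp}+C_{21}&=A\sum_a g\big(\mathbf 1_{a-1}\wedge\mathbf 1_{a+1},(\mathbf 1_{a-1}-\mathbf 1_a)\wedge(\mathbf 1_{a+1}-\mathbf 1_a)\big)\\
&=A\,g\big(e_1\wedge(2e_3+\mathbf 1),e_1\wedge e_3\big)+A\,g\big(e_2\wedge(2e_3-\mathbf 1),e_2\wedge e_3\big)\\
&=\bar M-\tfrac12(N_{11}+N_{22})-N_{33}+\det M+\Upsilon .
\end{aligned}
$$

Here we used $g(\mathbf 1,e_j)=4(M^{-1}Y)_j$ and Jacobi's identity for the minors of $M^{-1}$. These relations combine into

$$
q_{\rm adj}-2q_{\rm opp}=M_{33}-\bar M-\Upsilon.\tag{3.6}
$$

**First nonlocal relation.** Apply (3.4) to the nodes $(a,a+1,a-1)$, with $f=f_{a+1}$ or $f_{a+2}$, and sum over $p$. This counts the forests in which $a\pm1$ float together and $a$ is connected to the sink. Hence

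$$
B_3+2X=A\sum_a\tfrac12(\Theta_{a+1}+\Theta_{a+2})(g_a,g_{a+1},g_{a-1}).
$$

Subtract $g_a$ from the last two arguments and use (3.3). The summand then exceeds $\Theta$ by

$$
\tfrac14(d_{a+1}-d_{a-1})=\tfrac14\big[2g(a-1,a+1)-g(a,a+1)-g(a,a-1)\big].
$$

By (2.1) these terms contribute $X-\frac12B_2$. Moreover $\sum_a\mathbf 1_a\wedge\mathbf 1_{a+1}\wedge\mathbf 1_{a-1}=\mathbf 1\wedge e_1\wedge e_2$. With (3.1) we get

$$
B_3+X+\tfrac12B_2=A\,\Theta(g_{\mathbf 1},g_{e_1},g_{e_2})=\sum_{j=1}^3M_{3j}W_j+Y_3W_0.\tag{3.7}
$$

**Second nonlocal relation.** We have $\sum_aG(\mathbf 1_a-\mathbf 1_0,\mathbf 1_{a+1}-\mathbf 1_0)=M_{33}$. By (2.1), the term $a$ counts two kinds of forests. Those in which $0$ floats without $a$ and $a+1$ add up to $4q_0+2q_1+q_{\rm adj}$. Those in which $a$ and $a+1$ float without $0$ have weight $\Theta_a(G_0,G_a,G_{a+1})$, by (3.4).

For $a=1$, put $\xi=\mathbf 1_1-\frac14\mathbf 1$ and $\xi'=\mathbf 1_2-\frac14\mathbf 1$. Then (3.3) gives

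$$
\Theta_1-\Theta=\tfrac18(3d_1-3d_2-d_3+d_4),\qquad d_b=(M\xi)_b(\xi'_b+Y\!\cdot\xi')-(M\xi')_b(\xi_b+Y\!\cdot\xi).
$$

The four rotations of this expression add up to $\frac12(M_{33}-\bar M+\Upsilon)$. Since $\sum_a\mathbf 1_a\wedge\mathbf 1_{a+1}=2e_1\wedge e_2$,

$$
4q_0+2q_1+q_{\rm adj}=\tfrac12(\bar M+M_{33}-\Upsilon)-2W_3.\tag{3.8}
$$

### D. Exact formulas

Equations (3.5) and (3.7) determine $q_1$ in terms of $X$. Three halves of (3.8) minus one half of (3.6) is $6q_0+3q_1+q_2$. By (2.2),

$$
\begin{aligned}
P_1(0)&=\tfrac14\det M,\\
P_2(0)&=\tfrac18(N_{11}+N_{22}+6N_{33})-\tfrac34\det M-\sum_{j=1}^3M_{3j}W_j-Y_3W_0-2X,\\
3P_1(0)+2P_2(0)+P_3(0)&=\tfrac14(5\bar M+M_{33}-\Upsilon)-3W_3 .
\end{aligned}\tag{3.9}
$$

The last line is 4 minus the mean height, which is thus given by Green functions alone for every dissipation pattern.

Now let $t_0=t$, and mark with $\circ$ the quantities computed with $t_0=0$. The forests in (2.2) do not use the sink bond at $0$, so only their normalization changes. With $\zeta=1-tG(0,0)$,

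$$
P_i(0)=\zeta P_i^\circ(0),\qquad U_0^\circ=\frac{U_0}\zeta,\qquad U_j^\circ=U_j+\frac{tY_j}\zeta U_0,\qquad W_j^\circ=\frac{W_j}\zeta\quad(j=1,2,3).\tag{3.10}
$$

## IV. Asymptotic analysis

We return to the setting of Section II B, and use lattice coordinates centred at the site nearest to $z$. The letter $\eta$ denotes a positive exponent. We write $\doteq$ for equality up to $ct+o(\delta^2)$, where $c$ is an absolute constant, independent of $D,\Gamma,m,z$.

### A. The Green function

Let $V$ be the potential kernel of $\mathbb Z^2$, with $\Delta_0V=-\mathbf 1_0$, $V(0)=0$, $V(1,0)=\frac14$ and $V(1,1)=\frac1\pi$. It satisfies

$$
V(p)=\tfrac1{2\pi}(\log|p|+\gamma_0)+O(|p|^{-2}),
$$

and the error gains one power with each finite difference [20].

Put $E_j(p)=-\sum_ae_j(a)V(p-a)$ and $\tilde V=V-(\ell+\gamma_0)/2\pi$. Direct calculation gives $\Delta_0(p_jV)=-\sqrt2E_j$ for $j=1,2$, and $\Delta_0(p_1E_1-p_2E_2)=4\sqrt2E_3$. We accordingly define remainders $u_j$ by

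$$
U_0=-\tilde V+u_0,\qquad U_{1,2}=E_{1,2}+\tfrac t{\sqrt2}\,p_{1,2}\tilde V+u_{1,2},\qquad U_3=E_3-\tfrac t{4\sqrt2}(p_1E_1-p_2E_2)+u_3.\tag{4.1}
$$

Let $(k_0,k_1,k_2,k_3)=(0,1,1,2)$, and let $\nabla_j$ be the symmetric difference quotient. We need three facts.

(a) Near $z$, the functions $\delta^{-k_j}u_j$ are bounded in the discrete $C^{1,1/2}$ norm, taken on the continuum scale.

(b) Outside any disc around $z$, the functions $\delta^{-k_j}U_j$ are bounded and have bounded energy. There $(2\pi U_0,\sqrt2\pi U_1/\delta,\sqrt2\pi U_2/\delta)$ tends to $\boldsymbol\Phi$ in energy norm, and locally uniformly with its differences.

(c) One has $2\pi u_0(0)=H_0+O(\delta^\eta)$ and $\sqrt2\pi\delta^{-2}(\nabla_1u_1+\nabla_2u_2)(0)=H_1+\frac{m^2}2+O(\delta^\eta)$.

The rate in (c) matters, because these quantities will be multiplied by $\ell$.

To prove these facts, multiply the explicit terms in (4.1) by a smooth cutoff supported in $D$, subtract them from $U_j$, and divide by $\delta^{k_j}$. The result $v_\delta$ solves $\Delta v_\delta=\delta^2h_\delta$. The source $h_\delta$ is supported in the interior, is bounded in $L^4$, and lies within $O(\delta^\eta)$ in $L^2$ of a limit $h$.

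Let $v$ solve the continuum problem with source $h$. By elliptic regularity [21], $v$ is Hölder continuous. It is smooth up to the boundary except at the corners and the ends of $\Gamma$, at distance $d$ from which $|\nabla v|\le Cd^{\eta-1}$.

Take a lattice function $\varphi$ with $\langle\varphi,\Delta\varphi\rangle=1$ and interpolate it linearly. By the assumptions on $\mathcal L$, a change in a layer of width $O(\delta)$ makes it defined on $D$ and zero on $\Gamma$, with bounded energy. Test the lattice and continuum equations against it. At distance more than $\delta^{1/2}$ from $\partial D$, the sums and integrals agree up to $O(\delta^\eta)$. The remaining layer contributes $O(\delta^\eta)$ by the Cauchy–Schwarz inequality, since the energy of $v$ there is a positive power of $\delta$. In an unbounded domain, cutting $v$ off at distance $1/\delta$ also costs a power of $\delta$.

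Thus $\langle v_\delta-v,\Delta\varphi\rangle=O(\delta^\eta)$ for all such $\varphi$. So $v_\delta-v=O(\delta^\eta)$ in energy norm, and locally in $L^2$ by the Poincaré inequality. Convolution with $V$ maps $L^4$ to $C^{1,1/2}$, which gives (a). The maximum principle completes (b). Interpolation between the $L^2$ and $C^{1,1/2}$ bounds gives a power rate in $C^1$. This is (c), because for $s=w-z$

$$
\partial_x\mathcal G=\frac{s_1}{|s|^2}+\frac{m^2}2s_1\log|s|+\frac{m^2}4s_1+\partial_x\mathcal H+O(|s|^3\log|s|).
$$

The local data can now be read from (4.1):

$$
G(0,0)=\frac{\hat H_0+\gamma_0}{2\pi}+O(\delta^\eta),\qquad \bar M\doteq\frac2\pi-\frac{\delta^2}{2\pi}\hat H_1,\qquad M_{33}\doteq\nu\equiv2-\frac4\pi,\tag{4.2}
$$

$$
Y_j=O(\delta^{k_j}),\qquad M_{12},\ M_{11}-M_{22}=O(\delta^2),\qquad M_{13},\,M_{23}=O(\delta^3).\tag{4.3}
$$

### B. The sums $W_j$: distant sites

Fix a face $f_*$ at a lattice distance $R\asymp1/\delta$ from $0$, well inside $D$, and normalize all stream functions to vanish there. Let $\mathbf F$ consist of three of the $U_j$, and let $k\ge2$ be the sum of their $k_j$.

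Let $\chi$ be smooth, zero near $z$, and equal to 1 outside a small disc. On its support $t_p\mathbf F=-\Delta_0\mathbf F$, so

$$
\sum_pt_p\,\chi\,\mathbf F\cdot\boldsymbol\Omega=-\sum_{\rm bonds}d\mathbf F\cdot d(\chi\boldsymbol\Omega).\tag{4.4}
$$

By (3.2), the increment of $\boldsymbol\Omega$ along a bond is a bounded combination of the vectors $\mathbf F\times d\mathbf F$ on the adjacent bonds. After rescaling each component, the part of (4.4) outside a large compact subset of $D$ is therefore at most $C\sup|\mathbf F|$ times the energy of $\mathbf F$ there. By (b), the sum is $O(\delta^k)$. For $\mathbf F=(U_0,U_1,U_2)$ the rescaled sum converges to the corresponding integral, which Green's formula turns into the area and boundary integrals of $I(\epsilon)$.

For $|p|\le R$ we have $|U_j|\le C(1+|p|)^{-k_j}$, with an extra factor $\ell$ for $j=0$, and $|\nabla U_j|\le C(1+|p|)^{-k_j-1}$. Summing (3.2) inwards from $f_*$, we conclude that

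$$
|\mathbf F(p)\cdot\boldsymbol\Omega(p)|\le\frac{C\ell}{(1+|p|)^{k}}\quad(|p|\le R),\qquad \sum_{|p|>R}t_p\,\mathbf F\cdot\boldsymbol\Omega=O(\delta^k).\tag{4.5}
$$

Hence $W_1,W_2=O(\ell)$. Also $W_0=O(\ell\delta^2)$, since $\sum_pt_pU_j(p)=0$ for $j\ge1$. By (4.3), only $W_3$ contributes to (3.9) at order $\delta^2$, and $\Upsilon$ is negligible.

### C. The sum $W_3$: nearby sites

For $\mathbf F=(U_0,U_1,U_2)$ we have $\sum_pt_p\mathbf F(p)=(1,0,0)$. Therefore, with the site $0$ included in the sum,

$$
W_3=\Omega_0(0)-\sum_pt_p\,\mathbf F(p)\cdot\boldsymbol\Omega(p).
$$

Let $r=\lfloor\epsilon/\delta\rfloor$. The previous subsection gives

$$
W_3=\frac{\delta^2}{2\pi^2}I(\epsilon)+J-J'+o(\delta^2).\tag{4.6}
$$

Here $J'=t\sum_{|p|\le r}\mathbf F\cdot\boldsymbol\Omega$, and $J$ is the average, over the four rotations of the path, of

$$
\sum_{n=1}^r\big[U_1(n,0)U_2(n,1)-U_1(n,1)U_2(n,0)\big].
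$$

Both sums can be evaluated because the triple $(1,E_1,E_2)$ has an explicit stream function. On a given square, let $\theta_1,\theta_1'$ be the increments of $V$ along the two horizontal sides, and $\theta_2,\theta_2'$ those along the vertical sides. Then

$$
\boldsymbol\Omega^{(1)}=\Big(\theta_1\theta_1'+\theta_2\theta_2',\ -\frac{\theta_1+\theta_1'}{\sqrt2},\ -\frac{\theta_2+\theta_2'}{\sqrt2}\Big).\tag{4.7}
$$

One verifies (3.2) on a bond by using the harmonicity of $V$ at its two ends.

**The sum $J$.** Insert (4.1) and expand $u_1,u_2$ to first order. By (a), the Taylor remainders and the terms without a factor $E_j$ contribute $O(\delta^2\epsilon^{1/2})$. The products of $E_j$ with constants cancel under a half turn. Three terms are left.

By (4.7), the term quadratic in $E$ equals

$$
W_\infty-\frac1{4\pi^2r^2}+O(r^{-3}),\qquad W_\infty=\frac1{2\pi}-\frac18 .
$$

The linear parts of $U_1,U_2$, including the constant in $\tilde V$, form a symmetric matrix. Only its trace survives the quarter turns, and by (c) this trace is

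$$
\frac{\delta^2}{\sqrt2\pi}\big[\hat H_1+m^2(\tfrac12-\gamma_0)+O(\delta^\eta)\big].
$$

It multiplies

$$
\frac12\sum_{n=1}^r\big[E_1(n,0)+nE_2(n,1)\big]=\frac1{\sqrt2\pi}\Big(\log r+\gamma_0-\frac\pi4-\frac12\Big)+O(r^{-1}).
$$

This sum telescopes, since $-\sqrt2E_2(n,1)$ is the second difference in $n$ of $V(n,0)+V(n,1)$.

The products of $E$ with $tp_jV/\sqrt2$ have the summand $t(\log n+\gamma_0)/(2\pi^2n)$, up to $t$ times a fixed summable sequence.

**The sum $J'$.** Replace $\mathbf F$ by $(G(0,0)-V,E_1,E_2)$, and $\boldsymbol\Omega$ by the stream function of this triple that vanishes at infinity. By (a) and (3.2), this changes $\mathbf F\cdot\boldsymbol\Omega$ by $O(\delta^2\varrho^{-3/2})$, where $\varrho=\delta(1+|p|)$. It changes $J'$ by $O(\delta^2\epsilon^{1/2})$.

The coefficient of $tG(0,0)$ is $S=\sum_{|p|\le r}(1,E_1,E_2)\cdot\boldsymbol\Omega^{(1)}$. Up to boundary terms $O(1/r)$, this is a translation-invariant quadratic form in $V$. Put $s_j=4\sin^2(\kappa_j/2)$ for a Fourier momentum $\kappa$, and let $\sigma=s_1+s_2$ and $\Pi=s_1s_2$. The symbol of the form is

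$$
s_1\cos\kappa_2+s_2\cos\kappa_1-2\sigma\cos^2\tfrac{\kappa_1}2\cos^2\tfrac{\kappa_2}2=-\sigma-\Pi+\tfrac12\sigma^2-\tfrac18\sigma\Pi .
$$

The term $\sigma$ gives the energy of $V$ in the disc, $(\log r+\gamma_0)/2\pi$. The other terms follow from Parseval's formula. The Brillouin zone average of $\Pi/\sigma$ is $8V(1,0)-4V(1,1)=2-4/\pi$. That of $\Pi/\sigma^2$ is $1/2\pi$, since $\Pi/\sigma^2$ is the divergence of $-(\sin\kappa_1,\sin\kappa_2)/\sigma$. Thus

$$
S=\frac14-\frac{\log r+\gamma_0}{2\pi}+O\Big(\frac{\log r}r\Big).
$$

For the remaining triple $(-V,E_1,E_2)$ the asymptotic form is enough. In polar coordinates $(\varrho,\varphi)$, the triple $(-\log\varrho-\gamma_0,\cos\varphi/\varrho,\sin\varphi/\varrho)$ has the stream function

$$
\Big(\frac1{2\varrho^2},\ (1+\gamma_0+\log\varrho)\frac{\cos\varphi}\varrho,\ (1+\gamma_0+\log\varrho)\frac{\sin\varphi}\varrho\Big).
$$

The lattice summand is therefore $(2+\gamma_0+\log|p|)/(8\pi^3|p|^2)$, up to a fixed summable function.

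**Result.** Adding these contributions, we find, up to $O(\delta^2\epsilon^{1/2})$,

$$
\begin{aligned}
J-J'\doteq W_\infty+\frac{\delta^2}{2\pi^2}\Big[&-\frac1{2\epsilon^2}+\hat H_1\Big(\log r+\gamma_0-\frac\pi4-\frac12\Big)\\
&+\frac{m^2}2\hat H_0\Big(\log r+\gamma_0-\frac\pi2\Big)+\frac{m^2}4\log^2r-\frac{m^2}2\log r\Big].
\end{aligned}
$$

Set $\log r=\ell+\log\epsilon$ and insert this in (4.6). The terms in $\ell\log\epsilon$ cancel, and those depending on $\epsilon$ form the bracket in (2.5). Since $W_3$ does not depend on $\epsilon$, that bracket satisfies Cauchy's criterion and $\Psi$ exists. Dividing by $\zeta$, we obtain

$$
W_3^\circ\doteq W_\infty+\frac{\delta^2}{2\pi^2}\Big[\Psi+\Lambda\ell-\frac{m^2}4\ell^2+\Big(\gamma_0-\frac\pi4-\frac12\Big)\hat H_1+\mu\,m^2\hat H_0\Big],\qquad \mu=\frac{\gamma_0+1}2-\frac{3\pi}8.\tag{4.8}
$$

### D. The term $X$

We show that $X\doteq0$. The forests in this class have one more long arm than those counted by (3.4).

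Suppose that the floating tree joins the nodes 1 and 3 by a path $\mathcal P$. Its loop separates exactly one of the other two nodes from $f_*$, say the node 2. The three other cases are treated in the same way. Let $p$ be the site through which 2 reaches the sink. By Wilson's algorithm [22], the forests with given $\mathcal P$ and $p$ have weight

$$
A\det g[\mathcal P]\cdot t_p\,g_{\mathcal P}(2,p)\cdot e_{\mathcal P}.\tag{4.9}
$$

Here $g[\mathcal P]$ is the submatrix on the sites of $\mathcal P$, and $g_{\mathcal P}$ is the Green function with absorption on $\mathcal P$. The factor $e_{\mathcal P}$ is the probability that the walk on $\mathcal L'$ from the node 4 reaches the sink before $\mathcal P$.

Without the factor $e_{\mathcal P}$, the sum of (4.9) over $\mathcal P$ is at most $A$ times the quantity (3.4) for the nodes $(1,2,3)$ and $f=f_*$. Call this bound $\tau_p$. By (3.1), $g_1\wedge g_2\wedge g_3$ is a bounded combination of triples of the $U_j$. So (4.5) gives

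$$
\tau_p\le\frac{Ct\ell}{(1+|p|)^2}\quad(|p|\le R),\qquad \sum_{|p|>R}\tau_p\le C\delta^2 .
$$

Suppose that $\mathcal P$ reaches the distance $n$, where $2\le n\le R$. The discrete Beurling estimate [23] says that the walk travels a distance $n'\le n$ without meeting $\mathcal P$ with probability $O(n'^{-1/2})$. The missing site $0$ only affects the constant, since each visit to a node has a fixed chance of being followed by absorption. Summing over dyadic $n'$, the probability of being killed within the distance $n$ is $O(tn^{3/2})$.

From a site $q$ at distance $n$, the probability of reaching the sink before the node 1 is $1-g(q,1)/g(1,1)=O(\log n/\ell)$. Thus

$$
e_{\mathcal P}\le C\,\frac{\log n}{\ell\sqrt n}+Ctn^{3/2}.
$$

A loop through $0$ that separates $p$ from $f_*$ reaches a distance of at least $\min(|p|,R)-O(1)$. For fixed $n_0$, the paths that reach the distance $n_0$ therefore contribute at most

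$$
Ct\,n_0^{-1/2}\log^2n_0+O(\ell\delta^{5/2}).\tag{4.10}
$$

Finitely many paths remain, and for them 2 and $p$ lie inside the loop. The factors $A$ and $g_{\mathcal P}(2,p)$ then have limits that depend only on $\mathbb Z^2$. The product of the other two factors is

$$
\det g[\mathcal P]\;e_{\mathcal P}=\det\begin{pmatrix}g[\mathcal P]&1\\ g(4,\mathcal P)&1\end{pmatrix},
$$

where the last column consists of ones. It is unchanged when a constant is subtracted from $g$. Now (3.1) gives $g(p,q)=G^\circ(p,q)+\sum_{i,j\geq1} U_i^\circ(p)(M^{\circ\,-1})_{ij}U_j^\circ(q)$. Also $G(p,q)-G(0,0)\to-V(p-q)$, by (4.1) applied at neighbouring sites. So this determinant too has a limit that depends only on $\mathbb Z^2$.

Letting $\delta\to0$ and then $n_0\to\infty$ in (4.10), we get $X=ct+o(\delta^2)$ with an absolute constant $c$.

## V. Single height probabilities in a planar domain

At order zero, (3.9) with $\bar M=2/\pi$, $M_{33}=\nu$ and $W_3=W_\infty$ reproduces the known values on the plane [3, 7–9]:

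$$
P_1=\frac{2(\pi-2)}{\pi^3},\qquad P_2=\frac14-\frac1{2\pi}-\frac3{\pi^2}+\frac{12}{\pi^3},\qquad P_3=\frac38+\frac1\pi-\frac{12}{\pi^3},\qquad P_4=1-P_1-P_2-P_3 .
$$

Put $\varepsilon=\bar M-2/\pi$ and $\varepsilon'=W_3^\circ-W_\infty$. Linearizing (3.9) gives

$$
P_1^\circ-P_1\doteq\frac\nu\pi\varepsilon,\qquad P_2^\circ-P_2\doteq\Big[\frac{3(1-\nu)}\pi+\frac\nu4\Big]\varepsilon-\nu\varepsilon',\qquad 3P_1^\circ+2P_2^\circ+P_3^\circ\doteq\frac78+\frac54\varepsilon-3\varepsilon' .
$$

We insert (4.2) and (4.8), use $\nu=\pi^2P_1$ and $\sum_iP_i^\circ=1$, and multiply by $\zeta$. This proves the main result.

**Theorem.** *Let $D,\Gamma,m$ and the lattices be as in Section II B, and let $z\in D$. As $\delta\to0$, the probability of the height $i=1,\dots,4$ at the site nearest to $z$ is*

$$
\boxed{P_i(z)=P_i+\delta^2\Big[\alpha_i\psi_\delta+\beta_i\phi_\delta-\frac{m^2}{2\pi}P_i\hat H_0+c_im^2\Big]+o(\delta^2),}\tag{5.1}
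$$

*where, in the notation of Section II C,*

$$
\phi_\delta=-\frac{P_1}2\hat H_1,\qquad \psi_\delta=-\frac{P_1}2\Big[\Psi+\Lambda\ell-\frac{m^2}4\ell^2+\lambda\hat H_1+\mu\,m^2\hat H_0\Big],
$$

$$
\lambda=\gamma_0+\frac{7-2\pi}{\pi-2},\qquad \mu=\frac{\gamma_0+1}2-\frac{3\pi}8 .
$$

*The coefficients are $(\alpha_1,\beta_1)=(0,1)$, $(\alpha_2,\beta_2)=(1,0)$ and*

$$
\alpha_3=\frac{8-\pi}{2(\pi-2)},\qquad \beta_3=\frac{\pi^3-5\pi^2+12\pi-48}{4(\pi-2)^2},\qquad \alpha_4=-1-\alpha_3,\qquad \beta_4=-1-\beta_3 .
$$

*The $c_i$ are absolute constants.*

The constants $c_i$ come from the convergent lattice sums of Section IV, and we have not evaluated them. They are absent at $m=0$, and they cancel when two positions or two domains are compared at the same mass.

The coefficients $\alpha_i,\beta_i$ are those found on the half-plane in [7]. At $m=0$ the theorem gives

$$
P_3(z)-P_3=\alpha_3[P_2(z)-P_2]+\beta_3[P_1(z)-P_1]+o(\delta^2)
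$$

in every such domain and for every pattern of open and closed arcs, as conjectured there. Formula (3.9) shows the reason: to this order the surroundings act on the site through only two numbers, $\bar M$ and $W_3$.

## VI. Conformal fields

In this section $m=0$. As in [7] we write $b_2=P_1/4$. Then $\phi_\delta=\phi$ and $\psi_\delta=\psi+\ell\phi$, with

$$
\phi=-2b_2H_1,\qquad \psi=-2b_2(\Psi+\lambda H_1).
$$

We also define $\rho=b_2\,\partial_{\bar z}H_0$.

### A. Transformation law

Locally $2\partial_z\mathcal G=\mathcal A+\bar{\mathcal B}$, with $\mathcal A$ and $\mathcal B$ holomorphic in $w\neq z$. The first component of (2.4) becomes

$$
d\omega_0=\tfrac12\,d\big(|\mathcal A|^2-|\mathcal B|^2\big)+\operatorname{Re}(\mathcal B\,d\mathcal A-\mathcal A\,d\mathcal B).\tag{6.1}
$$

With $s=w-z$ we may take $\mathcal A=1/s+\partial_zH_0+a_1s+\dots$ and $\mathcal B=\frac12H_1s+\dots$. Normalize $\boldsymbol\omega$ so that the boundary integral in $I(\epsilon)$ vanishes. Then

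$$
\omega_0=\frac1{2|s|^2}+\operatorname{Re}\frac{\partial_{\bar z}H_0}s+\operatorname{Re}\frac{a_1s}{\bar s}-H_1\log|s|+\Psi+o(1).\tag{6.2}
$$

Let $f$ map $(D,\Gamma)$ conformally onto $(\tilde D,\tilde\Gamma)$. The Green function is invariant, so $\boldsymbol\Phi$ changes by a linear map of determinant $|f'(z)|^2$ that fixes its first component. Hence $\omega_0(w)=|f'(z)|^2\tilde\omega_0(f(w))$. Expanding both sides with (6.2) gives $\phi=|f'|^2\tilde\phi$ and

$$
\psi=|f'|^2\Big\{\tilde\psi-\tilde\phi\log|f'|+2\operatorname{Re}\Big(\frac{f''}{2f'^2}\,\tilde\rho\Big)-b_2\Big|\frac{f''}{2f'^2}\Big|^2\Big\}.\tag{6.3}
$$

This is the law postulated in Section X of [7], including its constant term, whose coefficient is called $\kappa=-b_2$ there. Moreover

$$
\partial_z\rho=\tfrac12b_2H_1=-\tfrac14\phi .
$$

The value $-\frac14$ is the one that [7] inferred from conformal arguments, and which distinguishes the sandpile from symplectic fermions. At the level of one-point functions it is now derived from the lattice.

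### B. Mixed boundary conditions

Let $D$ be the upper half-plane, closed on $[x_1,x_2]$ and open elsewhere. Put $Q(w)=(w-x_1)(w-x_2)$ and $q=\sqrt Q$. Then

$$
\mathcal A=\frac{q(w)}{q(z)(w-z)},\qquad \mathcal B=-\frac{q(w)}{\overline{q(z)}\,(w-\bar z)} .
$$

Indeed $\mathcal A+\bar{\mathcal B}$ has the right pole and is bounded elsewhere. On the open part $\bar{\mathcal B}=-\mathcal A$, and on the closed part $\bar{\mathcal B}=\mathcal A$.

Since $\boldsymbol\omega$ is constant along the real axis, we take it to vanish there. Let $\vartheta$ be the angle under which the closed interval is seen from $z$. The form

$$
\mathcal B\,d\mathcal A-\mathcal A\,d\mathcal B=\frac{2iy\,Q(w)\,dw}{|Q(z)|\,(w-z)^2(w-\bar z)^2}
$$

has the primitive

$$
-\frac1{2iy|Q(z)|}\Big[\frac{Q(z)}{w-z}+\frac{Q(\bar z)}{w-\bar z}\Big]+\frac{\cos\vartheta}{2y^2}\log\frac{w-z}{w-\bar z},
$$

whose real part vanishes on the axis. Comparing (6.1) with (6.2), and evaluating $Q$ at $z$, we find

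$$
H_1=-\frac{\cos\vartheta}{2y^2},\qquad \Psi=\frac{|Q'|^2}{8|Q|^2}-\frac1{8y^2}+\frac{\operatorname{Re}Q}{4y^2|Q|}-\frac{\cos\vartheta}{2y^2}\log2y .
$$

Now $\operatorname{Re}Q=|Q|\cos\vartheta-2y^2$ and $|Q'/Q|^2=\sin^2\vartheta/y^2+4\cos\vartheta/|Q|$. Therefore

$$
\phi=\frac{b_2\cos\vartheta}{y^2},\qquad \psi=\frac{b_2\cos\vartheta}{y^2}\Big[\log2y+\lambda-\frac12+\frac{\cos\vartheta}4\Big]+\frac{b_2(1-\cos\vartheta)}{|z-x_1||z-x_2|}.\tag{6.4}
$$

This proves the prediction of Section IX B of [7], whose cross ratio $x$ satisfies $(x-2)/\sqrt{1-x}=-2\cos\vartheta$. Their constant $a_2$ equals $b_2(\log2+\lambda-\frac34)$. Shrinking the interval to a point, or extending it to the whole axis, returns their two lattice results, which were not used in our derivation.

For a closed negative half-axis, the same calculation with $Q(w)=w$ gives (6.4) without its last term, and $\rho=b_2e^{i\vartheta}(\sin\vartheta+i)/2y$. Apply (6.3) with $f=e^{\pi z/L}$ to the strip $0<y<L$, open below and closed above. With $\vartheta=\pi y/L$,

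$$
\phi=\frac{b_2\pi^2\cos\vartheta}{L^2\sin^2\vartheta},\qquad \psi=\frac{b_2\pi^2}{L^2\sin^2\vartheta}\Big\{\cos\vartheta\Big[\log\Big(\frac{2L}\pi\sin\vartheta\Big)+\lambda-\frac12\Big]+\frac14\Big\}.\tag{6.5}
$$

This is the strip profile that Section X of [7] predicted and compared with simulations.

## VII. Away from criticality

On the plane $\mathcal G=K_0(m|z-w|)$, so that $H_0=\log(2/m)-\gamma$ and $H_1=-m^2(H_0+1)$. Take $m=1$ and $\delta=\sqrt t$, and put $L_t=\frac12\log(32/t)$. The theorem gives

$$
P_i^{\rm plane}(t)=P_i+\frac{P_1t}2\Big\{\alpha_i\Big[\frac{L_t^2}4+\Big(\frac{3\pi}8+\frac{5-\pi}{\pi-2}\Big)L_t\Big]+\beta_iL_t\Big\}-\frac{P_i}{2\pi}\,tL_t+c_i't+o(t),\tag{7.1}
$$

with absolute constants $c_i'$. The height 1 has a $t\log t$ singularity, as expected from [16]. The other three have the stronger singularity

$$
P_i^{\rm plane}(t)-P_i\sim\frac{\alpha_iP_1}{32}\,t\log^2t,\qquad i=2,3,4 .
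$$

On the half-plane, the image source changes $H_0$ by $\mp K_0(2my)$ and $H_1$ by $\mp m^2K_2(2my)$. The upper signs refer to an open boundary and the lower signs to a closed one. At fixed $my$ we obtain

$$
P_1(z)-P_1^{\rm plane}(t)=\pm\frac{P_1}2\,t\,\Big[K_2(2my)+\frac1\pi K_0(2my)\Big]+o(t),\tag{7.2}
$$

$$
P_i(z)-P_i^{\rm plane}(t)=\pm\frac{\alpha_iP_1}4\,t\log\frac1t\,\Big[K_2(2my)+\frac12K_0(2my)\Big]+O(t),\qquad i=2,3,4.\tag{7.3}
$$

The term of order $t$ in (7.3) is also determined by (5.1).

Equation (7.2) agrees with the massive height 1 field of [16]. Equation (7.3) is the off-critical counterpart of the half-plane result of [7]. The two brackets agree to leading order as $my\to0$, but $K_0$ enters them with different coefficients, $\frac1\pi$ and $\frac12$. The identity between the coefficient of the logarithm and the height 1 profile therefore holds only at the critical point.

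## VIII. Conclusions

We have obtained the one-site height probabilities to order $\delta^2$ in planar domains with any finite pattern of open and closed arcs and with near-critical bulk dissipation. At criticality the result has no undetermined constant, and it confirms the conformal predictions of [7] for one-point functions. Off criticality it is explicit up to the position-independent terms $c_it$.

All the nonlocal information is carried by the finite part $\Psi$, which is cubic in the Green function and involves the whole domain. Two problems are not addressed here: closed forms for the constants $c_i$, and the joint probabilities of several heights larger than 1.

## References

1. P. Bak, C. Tang and K. Wiesenfeld, Phys. Rev. Lett. **59** (1987) 381.
2. D. Dhar, Phys. Rev. Lett. **64** (1990) 1613.
3. S. N. Majumdar and D. Dhar, J. Phys. A **24** (1991) L357; Physica A **185** (1992) 129.
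4. V. B. Priezzhev, J. Stat. Phys. **74** (1994) 955.
5. J. G. Brankov, E. V. Ivashkevich and V. B. Priezzhev, J. Phys. I France **3** (1993) 1729.
6. G. Piroux and P. Ruelle, *Logarithmic scaling for height variables in the Abelian sandpile model*, arXiv:cond-mat/0410253.
7. M. Jeng, G. Piroux and P. Ruelle, *Height variables in the Abelian sandpile model: scaling fields and correlations*, arXiv:cond-mat/0609284.
8. V. S. Poghosyan, V. B. Priezzhev and P. Ruelle, J. Stat. Mech. (2011) P10004.
9. R. W. Kenyon and D. B. Wilson, J. Amer. Math. Soc. **28** (2015) 985.
10. A. Poncelet and P. Ruelle, *Multipoint correlators in the Abelian sandpile model*, arXiv:1707.09296; *Sandpile probabilities on triangular and hexagonal lattices*, arXiv:1708.03493.
11. P. Ruelle, *Sandpile models in the large*, arXiv:2102.12508.
12. M. Dürre, Stochastic Process. Appl. **119** (2009) 2725.
13. A. Kassel and W. Wu, Probab. Theory Related Fields **163** (2015) 89.
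14. D. Adame-Carrillo and W. M. Ruszel, *The fermionic DGFF and its scaling limit logCFT*, arXiv:2508.03972.
15. M. W. Elvidge and A. A. Járai, *Scaling and partial universality of the height zero probability in the 2D Abelian sandpile*, arXiv:2607.26169.
16. S. Mahieu and P. Ruelle, Phys. Rev. E **64** (2001) 066130.
17. A. A. Járai, F. Redig and E. Saada, J. Stat. Phys. **159** (2015) 1369.
18. A. Gabrielov, Physica A **195** (1993) 253.
19. S. Chaiken, SIAM J. Algebraic Discrete Methods **3** (1982) 319.
20. Y. Fukai and K. Uchiyama, Ann. Probab. **24** (1996) 1979.
21. P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.
22. D. B. Wilson, Proc. 28th ACM Symposium on Theory of Computing (1996) 296.
23. G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction*, Cambridge University Press, 2010, Section 6.8.
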